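\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\se}{\overset{s}{\hookrightarrow}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\x}[1]{^{\times #1}}
\newcommand{\mv}[1]{\xrightarrow{\,#1\,}}

\begin{document}

\title[Embeddings of ellipsoids into cubes: a short proof]
{Symplectic embeddings of $4$-dimensional ellipsoids into cubes: a short proof}
\author{Claude}
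\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c(a)$ be the infimum of the sizes of the $4$-cubes into which the
ellipsoid $E(1,a)$ embeds symplectically. Frenkel and M\"uller proved that the
graph of $c$ consists of an infinite staircase governed by the Pell numbers,
seven further steps, and arcs of the volume constraint $\sqrt{a/2}$. We give a
short proof of their complete theorem which does not use a computer.

For $a\le6$ the proof consists of three elementary counts of lattice points. For
$a\ge6$ we subtract a multiple of the anticanonical class from the class of the
embedding problem and apply the Cauchy--Schwarz inequality. Together with a
congruence and two Cremona reductions, this shows that every obstruction beyond
$\frac{49}{8}$ is centred at one of the points $6+\frac1k$. At each of these
points, one linear identity gives all the obstructions.
\end{abstract}

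\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the result}

Equip $\mathbb{R}^4=\mathbb{C}^2$ with its standard symplectic form, and write
$U\se V$ if the open set $U$ embeds symplectically into the open set $V$. The
ellipsoid and the cube
\[
E(a,b)=\Bigl\{\tfrac{\pi|z_1|^2}{a}+\tfrac{\pi|z_2|^2}{b}<1\Bigr\},\qquad
C(A)=\bigl\{\pi|z_1|^2<A,\ \pi|z_2|^2<A\bigr\}
\]
have volumes $\frac12ab$ and $A^2$. By Gromov's nonsqueezing theorem \cite{G}, a
single ball fills at most half of a cube. In contrast, eight or more equal balls
can fill all of its volume \cite{MP,B}. The passage from the first behaviour to
the second is recorded by the function
\[
c(a):=\inf\bigl\{A : E(1,a)\se C(A)\bigr\},\qquad a\ge1,
\]
which satisfies the volume constraint $c(a)\ge\sqrt{a/2}$.

To describe $c$, let $\sigma:=1+\sqrt2$, and define the Pell numbers $P_n$ and
their half companions $H_n$ as the integers with $\sigma^n=H_n+P_n\sqrt2$. For
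$n\ge0$ put
\[
(\alpha_n,\beta_n):=
\Bigl(\frac{2P_{n+1}^2}{H_n^2},\frac{H_{n+2}}{H_n}\Bigr)\ \text{ for even }n,
\qquad
(\alpha_n,\beta_n):=
\Bigl(\frac{H_{n+1}^2}{2P_n^2},\frac{P_{n+2}}{P_n}\Bigr)\ \text{ for odd }n.
\]
The sequence $\alpha_0,\beta_0,\alpha_1,\beta_1,\ldots=2,3,\frac92,5,\ldots$
increases to $\sigma^2$.

\begin{thm}[Frenkel--M\"uller \cite{FM}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item We have $c=1$ on $[1,2]$, and for every $n\ge0$
\[
c(a)=\frac{a}{\sqrt{2\alpha_n}}\ \text{ on }[\alpha_n,\beta_n],\qquad
c(a)=\sqrt{\frac{\alpha_{n+1}}2}\ \text{ on }[\beta_n,\alpha_{n+1}].
\]
\item On $\left[\sigma^2,\frac{225}{32}\right]$ the function $c$ agrees with
$\sqrt{a/2}$ outside seven disjoint intervals. On each of them its graph consists
of two line segments.
\item For $a\ge\frac{225}{32}=7\frac1{32}$ we have $c(a)=\sqrt{a/2}$.
\end{enumerate}
\end{thm}

The purpose of this paper is to give a short proof of this theorem. Part (i) is
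Corollary~\ref{cor:stairs}. Parts (ii) and (iii) are contained in
Theorem~\ref{thm:steps}, which also lists the seven intervals and the fourteen
segments.

\subsection{Relations to earlier proofs}

The proof in \cite{FM} follows the method of McDuff and Schlenk \cite{MS} for
embeddings into a ball. On $[1,6]$ it constructs several infinite families of
exceptional classes and reduces each of them by Cremona moves. On
$\left[\frac{49}8,7\right]$ it bounds the degree of an obstructive class and then
searches through the remaining cases by computer. We know of no other proof of
the whole theorem.

Part (i) has been reproved several times: by Cristofaro-Gardiner and Kleinman
\cite{CK} with Ehrhart functions and Fourier--Dedekind sums, in \cite{CHMP,CV}
with almost toric fibrations, and by McDuff and Siegel \cite{MSi} with singular
curves. For the ball, Evans \cite{E} constructs the embeddings along the steps
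beyond the staircase by algebraic geometry. As he explains, his method does not
reach the intervals on which the volume constraint is sharp.

On $[1,\sigma^2]$ we follow the plan of \cite{CK}, but replace the
Fourier--Dedekind sums by a bijection (Lemma~\ref{lem:mutation}). This lemma is a
case of the invariance of Ehrhart series under mutation \cite{ACGK}. The interval
$[\sigma^2,6]$ is settled by a count of a few lines, in the spirit of the work
\cite{CLS} on irrational triangles.

The main new ingredient is Lemma~\ref{lem:key}. It concerns the centre of an
obstructive class, a notion due to \cite{MS}, and takes the place of the error
estimates of \cite[\S5.1]{MS} and \cite[\S7.1]{FM}. It shows at once that a
centre beyond $\frac{49}8$ has the form $6+\frac1q$ or $6+\frac2q$, and this makes
the computer search unnecessary. The exceptional classes of
Section~\ref{sec:68} were found in \cite{FM}. The use of the symmetries of a
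weight expansion is a variant of \cite[Lemma~2.1.7]{MS}, and the idea of applying
Cremona moves to the class of the embedding problem comes from \cite{BP,CFS}.

From symplectic topology we use two general embedding criteria and the standard
properties of exceptional classes. They are stated in
Section~\ref{sec:reduction}. For polydiscs the two criteria go back to \cite{FM};
we take them from Cristofaro-Gardiner's theorems on embeddings of concave into
convex toric domains \cite{C}. No value of $c$ is quoted from the literature.

\section{Reduction to lattice points and to exceptional spheres}
\label{sec:reduction}

\subsection{Lattice points in triangles}

For $p,q>0$ and integers $t\ge0$ set
\[
L_{q,p}(s):=\#\bigl\{(X,Y)\in\mathbb{Z}_{\ge0}^2 : qX+pY\le s\bigr\},\qquad
\nu(t):=\bigl\lfloor\tfrac14(t+2)^2\bigr\rfloor .
\]
Summing over $Y$ gives $L_{1,2}(t)=\nu(t)$.

\begin{prop}\label{prop:lattice}
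$E(1,a)\se C(A)$ if and only if $L_{1,a}(At)\ge\nu(t)$ for all integers $t\ge0$.
\end{prop}

\begin{proof}
By \cite[Theorem~1.2]{C}, the embedding exists if and only if the ECH capacities
satisfy $c_k(E(1,a))\le c_k(C(A))$ for all $k\ge0$. By \cite{H}, $c_k(E(1,a))$ is
the $(k+1)$-st smallest of the numbers $X+aY$ with $X,Y\in\mathbb{Z}_{\ge0}$,
counted with repetitions, and
\[
c_k(C(A))=A\cdot\min\bigl\{d+e : d,e\in\mathbb{Z}_{\ge0},\ (d+1)(e+1)>k\bigr\}.
\]
Hence $c_k(C(A))$ is an integer multiple of $A$, and it is at most $At$ exactly
when $k<\nu(t)$. On the other side, $c_k(E(1,a))\le At$ exactly when
$k<L_{1,a}(At)$.
\end{proof}

\subsection{Weight expansions}

Let $a\ge1$ be real. Starting from the pair $\{a,1\}$, repeatedly record the
smaller member and subtract it from the larger one. The recorded numbers
$w_1\ge w_2\ge\cdots$ form the \emph{weight expansion} $w(a)$. If $a$ is rational,
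only finitely many of them are nonzero, and their number is the \emph{length}
$l(a)$. For instance, $w(\frac{20}3)=(1\x6,\frac23,(\frac13)\x2)$, where the
exponents denote repetitions.

\begin{lem}\label{lem:weights}
Let $a=\frac pq>1$ be in lowest terms.
\begin{enumerate}
\item We have $\sum w_i^2=a$ and $\sum w_i=a+1-\frac1q$, and the last two nonzero
weights equal $\frac1q$.
\item If at some stage the larger member of the pair is $\frac rq$, then at most
$r$ further nonzero weights are recorded.
\end{enumerate}
Moreover, each $w_i$ is a continuous function on $[1,\infty[$, and
$w_1,\dots,w_n$ are affine on every interval that contains no rational number of
length at most $n$.
\end{lem}

\begin{proof}
Recording $w$ lowers the product of the pair by $w^2$ and its sum by $w$. The
process ends with $\{\frac2q,\frac1q\}$, $\{\frac1q,\frac1q\}$, $\{0,\frac1q\}$.
This gives (i). Until $\{\frac1q,\frac1q\}$ is reached, each step lowers the
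larger member by at least $\frac1q$, which gives (ii). Finally, every step is
continuous, and it is affine on an interval on which the two members never
coincide. They coincide at the $j$-th step only if $l(a)=j$.
\end{proof}

\subsection{Exceptional classes}

We work with real vectors $(d,e;v)=(d,e;v_1,v_2,\dots)$ with finitely many
nonzero entries, and with the product
\[
(d,e;v)\cdot(d',e';v'):=de'+ed'-\langle v,v'\rangle .
\]
Such a vector stands for the class $dS_1+eS_2-\sum v_iF_i$ in a blow-up of
$S^2\times S^2$, where $S_1,S_2$ are the two factors and the $F_i$ are the
exceptional divisors. Thus $F_1=(0,0;-1)$, and $K_M:=(2,2;1\x M)$ is the
anticanonical class of the $M$-fold blow-up. For $P=(b,b;v)$ and $Z=(d,e;z)$ with
$b,d,e\ge0$ we have
\begin{equation}\label{eq:cone}
P\cdot P\ge0\ \text{ and }\ Z\cdot Z\ge0\quad\Longrightarrow\quad P\cdot Z\ge0,
\end{equation}
because then $\langle v,z\rangle\le\sqrt{2b^2}\sqrt{2de}\le b(d+e)$.

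Let $\cE$ be the set of classes $E=(d,e;m)$ of symplectically embedded
$(-1)$-spheres in these blow-ups, for the standard canonical class. It contains
the $F_i$ and $(1,0;1)$. The following properties are standard, see \cite{LiLiu}
and \cite[Proposition~1.2.12]{MS}. They are usually stated for blow-ups of
$\mathbb{C}P^2$, to which one passes by the isometry
\begin{equation}\label{eq:basis}
(d,e;v_0,v_1,v_2,\dots)\longmapsto(d+e-v_0;\,d-v_0,\,e-v_0,\,v_1,v_2,\dots).
\end{equation}
\begin{itemize}
\item[(E1)] If $(d,e;m)\in\cE$, then $\sum m_i=2(d+e)-1$ and $\sum m_i^2=2de+1$.
\item[(E2)] Distinct classes $E,E'\in\cE$ satisfy $E\cdot E'\ge0$.
\item[(E3)] $\cE$ is invariant under the exchange of $d$ and $e$, under
permutations of the $m_i$, and under the Cremona reflection
$V\mapsto V+(V\cdot R)R$ with $R=(1,0;1,1)$.
\end{itemize}
By (E2), a class in $\cE$ other than the $F_i$ has only nonnegative entries. By
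(E1) it then has $d+e>0$, and $K_M\cdot E\ge0$ for all $E\in\cE$ and all $M$.

We use two kinds of compositions of the isometries in (E3), and call them
\emph{moves}. Both leave the entries $v_i$ with $i>n$ unchanged. With
$s:=v_1+\dots+v_n$ and $\ell:=\frac{2}{8-n}(2d+2e-s)$, they are
\begin{align*}
T_n(d,e;v)&:=\bigl(d+\tfrac n2e-s,\ e;\ e-v_1,\dots,e-v_n,\ v_{n+1},\dots\bigr)
&&(n\text{ even}),\\
\Gamma_n(d,e;v)&:=\bigl(2\ell-d,\ 2\ell-e;\ \ell-v_1,\dots,\ell-v_n,\ v_{n+1},\dots\bigr)
&&(n=6,7).
\end{align*}
Up to a permutation, $T_n$ is a product of $\frac n2$ Cremona reflections. The
moves $\Gamma_6$ and $\Gamma_7$ are the Geiser and Bertini involutions. They fix
$K_n$ and act by $-1$ on its orthogonal complement in the $n$-fold blow-up. They
are compositions of the maps in (E3) because these maps generate the Weyl groups
of types $E_7$ and $E_8$, which contain $-1$, see \cite[Chapter~8]{D}. After each
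move we reorder the vector so that $d\ge e$ and the $v_i$ decrease, and we omit
zeros.

\begin{example}\label{ex:G}
The move $\Gamma_6$ takes $G:=(2,2;2,1\x5)$ to $(0,0;-1)$. Hence $G\in\cE$.
\end{example}

\begin{defn}
A class $E=(d,e;m)\in\cE$ is \emph{ordered} if $d\ge e$ and
$m_1\ge m_2\ge\cdots\ge0$. Its \emph{length} $l(m)$ is the number of nonzero
$m_i$. A class $E\in\cE$ other than the $F_i$ is \emph{obstructive at $a$} if
\[
\mu_E(a):=\frac{\langle m,w(a)\rangle}{d+e}>\sqrt{\frac a2}.
\]
For rational $a$ this means that $V(a)\cdot E<0$, where
$V(a):=\bigl(\sqrt{a/2},\sqrt{a/2};w(a)\bigr)$.
\end{defn}

Note that $V(a)\cdot V(a)=0$ by Lemma~\ref{lem:weights}.

\begin{lem}\label{lem:long}
If $a$ is rational and $m_i>0$ for some $i>l(a)$, then $(d,e;m)\in\cE$ is not
obstructive at $a$.
\end{lem}

\begin{proof}
Replacing $m_i$ by $0$ does not change the product with $V(a)$, and yields a
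vector of square $m_i^2-1\ge0$. Now apply \eqref{eq:cone}.
\end{proof}

\begin{prop}\label{prop:classes}
For rational $a\ge1$, the number $c(a)$ is the supremum of $\sqrt{a/2}$ and of the
numbers $\mu_E(a)$, where $E$ runs through the ordered classes in $\cE$.
\end{prop}

\begin{proof}
By \cite[Theorem~2.1]{C}, $E(1,a)\se C(A)$ if and only if the open balls of
capacities $A,A,w_1,\dots,w_{l(a)}$ embed disjointly into the ball of capacity
$2A$. By \cite{MP,M,LiLiu}, this holds if and only if the class $(2A;A,A,w(a))$ in
the corresponding blow-up of $\mathbb{C}P^2$ has nonnegative square and is
nonnegative on all exceptional classes; see also \cite[\S2.2]{CFS}. Under
\eqref{eq:basis} this class corresponds to $(A,A;0,w(a))$. The conditions are
therefore $2A^2\ge a$ and $A\ge\mu_E(a)$. By Lemma~\ref{lem:long}, classes from
larger blow-ups add no condition, and ordering a class does not decrease
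$\mu_E(a)$.
\end{proof}

\section{Basic observations}

\begin{lem}\label{lem:scaling}
The function $c(a)$ is nondecreasing and $c(a)/a$ is nonincreasing. In particular,
$c$ is continuous.
\end{lem}

\begin{proof}
For $\lambda\ge1$ we have $E(1,a)\subset E(1,\lambda a)\subset E(\lambda,\lambda a)$,
so that $c(a)\le c(\lambda a)\le\lambda c(a)$.
\end{proof}

\begin{lem}\label{lem:eight}
No class is obstructive at a point $a\ge8$.
\end{lem}

\begin{proof}
Since $w_i\le1$, property (E1) gives $\mu_E(a)<2$.
\end{proof}

The next lemma is the analogue for the cube of \cite[Lemma~2.1.3]{MS}.

\begin{lem}\label{lem:centre}
Let $E=(d,e;m)$ be ordered, and let $I=\left]u,v\right[$ with $u>1$ be a maximal
interval on which $E$ is obstructive. Then $I$ contains a rational number of
length $l(m)$, and none of smaller length.
\end{lem}

\begin{proof}
The second assertion is Lemma~\ref{lem:long}. If the first one failed, $\mu_E$
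would be affine on $I$ by Lemma~\ref{lem:weights}. But $I$ is bounded and $\mu_E$
agrees with the concave function $\sqrt{a/2}$ at $u$ and $v$. Hence $E$ would not
be obstructive on $I$.
\end{proof}

We say that an ordered class $E$ has \emph{centre} $a$ if it is obstructive at the
rational number $a$ and $l(a)=l(m)$.

\begin{lem}\label{lem:certificate}
Let $a$ be rational, and let $W=(D,D;Nw(a))$ with $D,N>0$ and $W\cdot W\le0$. If
$E$ is obstructive at $a$, then $W\cdot E<0$. In particular, if $W$ is a
nonnegative combination of $K_{l(a)}$ and of some classes in $\cE$, then $E$ is one
of these classes.
\end{lem}

\begin{proof}
The inequality $W\cdot W\le0$ says that $D/N\le\sqrt{a/2}$. Hence
$W\cdot E\le N\,V(a)\cdot E<0$. The last assertion follows from (E2) and
$K_{l(a)}\cdot E\ge0$.
\end{proof}

\section{The interval $[1,\sigma^2]$}

\subsection{Preliminaries}

Put $(g_n,\kappa_n):=(H_n,1)$ for even $n$ and $(g_n,\kappa_n):=(P_n,2)$ for odd
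$n$, and let $s_n:=\kappa_ng_n^2$. Then $\kappa_n\kappa_{n+1}=2$ and
\[
\alpha_n=\frac{s_{n+1}}{s_n},\qquad \beta_n=\frac{g_{n+2}}{g_n},\qquad
A_n:=\sqrt{\frac{\alpha_n}2}=\frac{g_{n+1}}{\kappa_ng_n}.
\]
Multiplying $\sigma^j$ by $\sigma^{\pm1}=\sqrt2\pm1$ gives $H_{j\pm1}=2P_j\pm H_j$
and $P_{j\pm1}=H_j\pm P_j$. Since also $H_j^2-2P_j^2=(-1)^j$, we obtain
\begin{equation}\label{eq:pell}
g_n+g_{n+2}=2\kappa_{n+1}g_{n+1},\qquad \kappa_ng_ng_{n+2}=s_{n+1}+1 .
\end{equation}
In particular $A_{n+1}/A_n=1+1/s_{n+1}>1$. As $\beta_n=2A_nA_{n+1}$, it follows that
$\alpha_n<\beta_n<\alpha_{n+1}$. The limit of $\beta_n$ is $\sigma^2$, because
$H_n$ and $P_n$ are asymptotic to constant multiples of $\sigma^n$.

\begin{lem}\label{lem:mutation}
Let $\kappa,g,g',p$ be positive integers with $\kappa gg'=p+1$. Then
\[
L_{\kappa g^2,\,p}(gN)=L_{\kappa g'^2,\,p}(g'N)\qquad\text{for all integers }N\ge0 .
\]
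\end{lem}

\begin{proof}
The left side counts the solutions $X,Y,Z\in\mathbb{Z}_{\ge0}$ of
$\kappa g^2X+pY+Z=gN$. Since $p\equiv-1\pmod g$, every solution has $Z-Y=gJ$ with
$J\in\mathbb{Z}$. The pair $(Y,Z)$ is determined by $J$ and $U:=\min(Y,Z)$, and
$pY+Z=(p+1)U+g\max(J,-pJ)$. Dividing by $g$, we see that the left side counts the
solutions $X,U\in\mathbb{Z}_{\ge0}$, $J\in\mathbb{Z}$ of
\[
\kappa gX+\kappa g'U+\max(J,-pJ)=N .
\]
This number is symmetric in $g$ and $g'$.
\end{proof}

\subsection{The corners of the staircase}

\begin{prop}\label{prop:corners}
For all $n\ge0$ we have $c(\alpha_n)\le A_n$ and $c(\beta_n)\ge A_{n+1}$.
\end{prop}

\begin{proof}
By \eqref{eq:pell} and Lemma~\ref{lem:mutation} with $p=s_{n+1}$ and $N=g_{n+1}t$,
the number
\[
L_{1,\alpha_n}(A_nt)=L_{s_n,s_{n+1}}(g_ng_{n+1}t)
\]
does not change when $n$ is replaced by $n+1$. For $n=0$ it is $L_{1,2}(t)=\nu(t)$.
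The first inequality thus follows from Proposition~\ref{prop:lattice}.

For the second, put $p:=g_{n+2}$, $q:=g_n$ and $t:=\kappa_{n+1}g_{n+1}$. By
\eqref{eq:pell}, $p+q=2t$ and $2pq=t^2+\kappa_{n+1}\le t^2+2$. The rectangle
$[0,p]\times[0,q]$ is centrally symmetric, and its diagonal $qX+pY=pq$ contains at
least two lattice points. So the number of $(X,Y)\in\mathbb{Z}_{\ge0}^2$ with
$qX+pY<pq$ is at most
\[
\tfrac12(p+1)(q+1)-1\le\tfrac14t^2+t<\nu(t).
\]
If $E(1,\beta_n)\se C(A)$, then $L_{q,p}(qAt)\ge\nu(t)$ by
Proposition~\ref{prop:lattice}. Hence $qAt\ge pq$, that is, $A\ge p/t=A_{n+1}$.
\end{proof}

\begin{cor}\label{cor:stairs}
Part \textup{(i)} of Theorem~\ref{thm:main} holds.
\end{cor}

\begin{proof}
Proposition~\ref{prop:lattice} with $t=1$ gives $c(1)\ge1$, and $c(2)\le A_0=1$.
Moreover,
\[
c(\alpha_{n+1})\le A_{n+1}\le c(\beta_n),\qquad
\frac{c(\alpha_n)}{\alpha_n}\le\frac1{2A_n}\le\frac{c(\beta_n)}{\beta_n}.
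\]
By Lemma~\ref{lem:scaling}, $c=1$ on $[1,2]$, $c=A_{n+1}$ on
$[\beta_n,\alpha_{n+1}]$, and $c(a)/a=1/(2A_n)$ on $[\alpha_n,\beta_n]$.
\end{proof}

\section{The interval $[\sigma^2,6]$}

\begin{prop}\label{prop:affine}
For $a\in[\sigma^2,6]$ we have $c(a)=\frac{a+1}4$.
\end{prop}

\begin{proof}
For these $a$ the weight expansion begins with $(1\x5,a-5)$. The class $G$ of
Example~\ref{ex:G} thus has $\mu_G(a)=\frac{a+1}4=:A$, and $c(a)\ge A$ by
Proposition~\ref{prop:classes} and continuity.

For the converse, we count the lattice points of the triangle $X,Y\ge0$,
$X+aY\le At$. Since $a\ge\sigma^2$, we have $(a+1)^2\ge8a$. The number of points on
the two axes is therefore
\[
\lfloor At\rfloor+\Bigl\lfloor\frac{At}a\Bigr\rfloor+1
>\frac{(a+1)^2}{4a}\,t-1\ge2t-1,
\]
so it is at least $2t$. Translation by $(-1,-1)$ shows that the number of points
off the axes is $L_{1,a}(A(t-4))$. Hence
\[
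L_{1,a}(At)\ge2t+L_{1,a}(A(t-4)).
\]
Now $\nu(0)=1$, $\nu(t)=2t$ for $t=1,2,3$, and $\nu(t)=2t+\nu(t-4)$ for $t\ge4$. By
induction $L_{1,a}(At)\ge\nu(t)$ for all $t\ge0$, and
Proposition~\ref{prop:lattice} gives $c(a)\le A$.
\end{proof}

\section{The interval $[6,8]$}\label{sec:68}

\subsection{Preliminaries}

Here is the precise form of parts (ii) and (iii) of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:steps}
For $a\ge\sigma^2$ we have $c(a)=\sqrt{a/2}$, except on the seven disjoint
intervals $\left]u_x,v_x\right[$ below. On each of them $c=\mu_E$ for the indicated
class $E\in\cE$, which has centre $x$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|c|l|c|c|}
\hline
x & \hfil E & c(a)\text{ on }[u_x,x] & c(a)\text{ on }[x,v_x]\\ \hline
6 & G=(2,2;2,1\x5) & (a+1)/4 & 7/4\\
6+\frac17 & E_7=(28,28;16\x6,3,2\x6) & (15a+6)/56 & (a+92)/56\\
6+\frac16 & E_6=(14,14;8\x6,2,1\x5) & (7a+6)/28 & (a+43)/28\\
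6+\frac15 & E_5=(11,10;6\x6,1\x5) & (5a+6)/21 & 37/21\\
6+\frac13 & E_3=(7,7;4\x6,1\x3) & (3a+6)/14 & 25/14\\
6+\frac12 & E_2=(9,9;5\x6,3,2) & 5a/18 & (a+26)/18\\
7 & E_1=(4,4;3,2\x6) & (2a+1)/8 & 15/8\\ \hline
\end{array}
\]
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|c|rl|rl|}
\hline
x & \multicolumn{2}{c|}{u_x} & \multicolumn{2}{c|}{v_x}\\ \hline
6 & 3+2\sqrt2 &\approx5.828427 & 49/8&=6.125\\
6+\frac17 & (694+56\sqrt{151})/225&\approx6.142842 & 692-280\sqrt6&\approx6.142872\\
6+\frac16 & (22+8\sqrt7)/7&\approx6.166573 & 153-14\sqrt{110}&\approx6.166761\\
6+\frac15 & (321+21\sqrt{201})/100&\approx6.187264 & 2738/441&\approx6.208617\\
6+\frac13 & (31+7\sqrt{13})/9&\approx6.248762 & 625/98&\approx6.377551\\
6+\frac12 & 162/25&=6.48 & 55-9\sqrt{29}&\approx6.533517\\
7 & (7+4\sqrt3)/2&\approx6.964102 & 225/32&=7.03125\\ \hline
\end{array}
\]
\end{thm}

Three more classes will turn out to be obstructive, without affecting $c$:
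\begin{gather*}
E_4':=(28,28;16\x5,15,4\x4),\qquad E_6':=(84,84;48\x5,47,8\x6),\\
E_7':=(196,196;112\x5,111,16\x7).
\end{gather*}

\begin{lem}\label{lem:exceptional}
All the classes $E_k$ and $E_k'$ belong to $\cE$.
\end{lem}

\begin{proof}
Moves take each of them to $(0,0;-1)$, $(1,0;1)$ or $G$:
\begin{align*}
&E_7\mv{\Gamma_6}E_1\mv{\Gamma_7}(0,0;-1),\qquad\qquad
 E_6'\mv{\Gamma_6}E_6\mv{\Gamma_6}G,\\
&E_2\mv{\Gamma_6}(3,3;3,2,1\x6)\mv{T_2}(3,1;1\x7)\mv{T_6}(1,0;1),\\
&E_3\mv{\Gamma_6}(1,1;1\x3)\mv{T_2}(1,0;1),\qquad
 E_5\mv{\Gamma_6}(2,1;1\x5)\mv{T_4}(1,0;1),\\
&E_4'\mv{\Gamma_6}(6,6;4\x4,2,1\x5)\mv{T_4}(6,2;2\x5,1\x5)\mv{T_4}G,\\
&E_7'\mv{\Gamma_6}(30,30;16\x7,2,1\x5)\mv{\Gamma_7}G.\qedhere
\end{align*}
\end{proof}

For rational $a$, a \emph{symmetry} of $V(a)$ is a composition of the exchange of
the first two coordinates and of permutations of positions that carry equal
nonzero weights. By (E3), symmetries preserve $\cE$.

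\subsection{The points $6+\frac1k$}

\begin{prop}\label{prop:integer}
No class is obstructive at $\frac{49}8$. For $1\le k\le7$, a class with centre
$6+\frac1k$ is $E_k$ \textup{(}with $k\ne4$\textup{)} or $E_k'$ \textup{(}with
$k=4,6,7$\textup{)}.
\end{prop}

\begin{proof}
Let $a=6+\frac1k$, so that $w(a)=(1\x6,(\frac1k)\x k)$. Write $\overline E$ for the
sum of the distinct images of $E$ under the symmetries of $V(a)$. We apply
Lemma~\ref{lem:certificate} to the following vectors.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|c|rl|r|}
\hline
k & \multicolumn{2}{c|}{W} & W\cdot W\\ \hline
1 & (28,28;15\x7)&=\overline{E_1} & -7\\
2 & (18,18;10\x6,5\x2)&=\overline{E_2} & -2\\
3 & (16,16;9\x6,3\x3)&=K_9+2E_3 & -1\\
4 & (700,700;396\x6,99\x4)&=\overline{E_3}+4\overline{E_4'} & -100\\
5 & (44,44;25\x6,5\x5)&=K_{11}+2\overline{E_5} & -3\\
6 & (3108,3108;1770\x6,295\x6)&=\overline{E_6}+6\overline{E_6'} & -222\\
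7 & (8428,8428;4809\x6,687\x7)&=\overline{E_7}+7\overline{E_7'} & -301\\
8 & (14,14;8\x6,1\x8)&=K_{14}+\overline G & 0\\ \hline
\end{array}
\]
In the rows $k=4,\dots,8$ the sums are
\begin{align*}
\overline{E_3}&=(28,28;16\x6,3\x4), & \overline{E_4'}&=(168,168;95\x6,24\x4),\\
\overline{E_5}&=(21,21;12\x6,2\x5), & \overline G&=(12,12;7\x6),\\
\overline{E_6}&=(84,84;48\x6,7\x6), & \overline{E_6'}&=(504,504;287\x6,48\x6),\\
\overline{E_7}&=(196,196;112\x6,15\x7), & \overline{E_7'}&=(1176,1176;671\x6,96\x7).
\end{align*}
So an obstructive class at $a$ is the image under a symmetry of a class in the
corresponding row. For $k=4$ the class $E_3$ is too short to have centre $a$. For
$k=8$ we have $W\cdot G=0$, so that no image of $G$ is obstructive.
\end{proof}

\subsection{There are no other centres}

The idea is as follows. For $a>\sigma^2$ with large denominator we have
$K_{l(a)}\cdot V(a)<0$, so subtracting a small multiple of $K_{l(a)}$ from $V(a)$
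gives a vector of positive square. A class with centre $a$ has square $-1$, but
its square also becomes positive when its last two entries are lowered a little.
We choose the two perturbations so that their effects on the product cancel, and
then apply \eqref{eq:cone}.

\begin{lem}\label{lem:key}
Let $a=6+\frac rq$ with coprime integers $r\ge1$, $q\ge2$, and let $M=l(a)$. Let
$Z=(d,e;z_1,\dots,z_M)$ be a real vector with $d,e\ge0$, $K_M\cdot Z=1$ and
$V(a)\cdot Z<0$. If $\theta>0$ satisfies
\begin{equation}\label{eq:hyp}
Z\cdot Z+2\theta(z_{M-1}+z_M)-2\theta^2\ge0,
\end{equation}
then
\begin{equation}\label{eq:key}
\Bigl(2+\frac1\theta\Bigr)(6r+q-14)<14\,(M-8).
\end{equation}
\end{lem}

\begin{proof}
Write $V=V(a)$ and $K=K_M$, and set
\[
\rho:=\frac{2\theta}{(1+2\theta)q},\qquad P:=V-\rho K,\qquad
Z':=Z+\theta(F_{M-1}+F_M).
\]
The left side of \eqref{eq:hyp} is $Z'\cdot Z'$. The last two weights of $a$ equal
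$\frac1q$, and so
\[
P\cdot Z'=V\cdot Z-\rho+2\theta\Bigl(\frac1q-\rho\Bigr)=V\cdot Z<0 .
\]
The first two coordinates of $P$ are positive, since $2\rho<1<\sqrt{a/2}$. Hence
\eqref{eq:cone} forces $P\cdot P<0$. Using $V\cdot V=0$ and $K\cdot K=8-M$ we find
\[
0>\frac{P\cdot P}{\rho^2}=\Bigl(2+\frac1\theta\Bigr)(-q\,K\cdot V)-(M-8).
\]
Finally, Lemma~\ref{lem:weights}\,(i) and the inequality
$\sqrt{8a}\le\frac1{14}(8a+49)$ give
\[
-q\,K\cdot V=q\bigl(a+1-\sqrt{8a}\,\bigr)-1\ge\frac{q(6a-35)}{14}-1
=\frac{6r+q-14}{14}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:centres}
If a class has centre $a>\frac{49}8$, then $a=6+\frac1k$ for some
$k\in\{1,\dots,7\}$.
\end{prop}

\begin{proof}
Let $E=(d,e;m)$ be such a class. Write $a=6+\frac rq$ in lowest terms, and put
$M:=l(a)=l(m)$ and $k:=\lfloor q/r\rfloor$. We must show that $r=1$, so assume
$r\ge2$. Then $q\ge2$, since $a<8$ by Lemma~\ref{lem:eight}. Note that
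$E\cdot E=-1$, $K_M\cdot E=1$ and $m_{M-1},m_M\ge1$.

\medskip
\noindent\textbf{Case 1:} $r\ge3$. The expansion $w(a)$ begins with
$(1\x6,(\frac rq)\x k)$, and after these steps the larger member of the pair is
$\frac rq$. So $M\le6+k+r$ by Lemma~\ref{lem:weights}\,(ii). Condition
\eqref{eq:hyp} holds for $Z=E$ and $\theta=\frac13$, because
$-1+\frac43-\frac29>0$. Now \eqref{eq:key} gives $5(6r+q-14)<14(k+r-2)$, that is,
\[
16r+5q<14k+42 .
\]
This is impossible, since $r\ge3$ and $q\ge3k$.

\medskip
\noindent\textbf{Case 2:} $r=2$. Here $q=2k+1$ with $1\le k\le7$, and
\[
w(a)=\bigl(1\x6,(\tfrac2q)\x k,(\tfrac1q)\x2\bigr),\qquad M=k+8 .
\]
Suppose first that $2\le k\le6$. Let $N$ be the number of distinct images of $E$
under the symmetries of $V(a)$, and let $Z$ be their average. Then $K_M\cdot Z=1$,
$V(a)\cdot Z<0$ and $z:=z_{M-1}=z_M\ge1$. By (E2), $Z\cdot Z\ge-\frac1N$.

Take $\theta=\frac3{22}$. Then \eqref{eq:key} reads $\frac{28}3(2k-1)<14k$, or
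$k<2$, which is false. So \eqref{eq:hyp} fails, and
\[
4\theta z-2\theta^2<\tfrac1N .
\]
As $4\theta-2\theta^2=\frac{123}{242}>\frac12$, we get $N=1$ and $Z=E$. As
$8\theta-2\theta^2=\frac{255}{242}>1$, we then get $z=1$. Thus
$E=(d,d;b\x6,n\x k,1,1)$ for some integers $b,n$, and (E1) becomes
\[
6b+kn=4d-3,\qquad 6b^2+kn^2=2d^2-1 .
\]
The first equation shows that $k$ is odd, so $k\in\{3,5\}$, and that
$d\equiv kn\pmod3$. The second one then gives $k(2k-1)\,n^2\equiv1\pmod3$. This is
impossible, because $3$ divides $k(2k-1)$ for $k=3$ and for $k=5$.

There remain $k=7$ and $k=1$, that is, $a=\frac{92}{15}$ and $a=\frac{20}3$. The two
chains below start with vectors $W$ as in Lemma~\ref{lem:certificate} for these two
points, with $W\cdot W=-28$ and $W\cdot W=-52$ respectively:
\[
(394,394;225\x6,30\x7,15\x2)\mv{\Gamma_6}(58,58;30\x7,15\x2,1\x6)
\mv{\Gamma_7}(30,30;15\x2,14\x7,1\x6),
\]
\begin{align*}
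(838,838;459\x6,306,153\x2)
&\mv{\Gamma_6}(358,358;306,153\x2,139\x6)\\
&\mv{T_2}(358,257;205,153,139\x6,52)\\
&\mv{T_2}(257,257;139\x6,104,52\x2)\\
&\mv{\Gamma_7}(103,103;76,52\x2,41\x6)\\
&\mv{T_2}(103,78;52,51,41\x6,27)\\
&\mv{T_2}(78,78;41\x6,27\x2,26)\\
&\mv{\Gamma_6}(54,54;27\x2,26,25\x6).
\end{align*}
Both chains end with a vector $(2h,2h;v)$ with $0\le v_i\le h$. By (E1), such a
vector has nonnegative product with every class in $\cE$. Since moves preserve
$\cE$ and the product, $W\cdot E\ge0$. This contradicts
Lemma~\ref{lem:certificate}.
\end{proof}

\begin{rem}
Some arithmetic in Case~2 is to be expected. For embeddings into a ball there do
exist classes with centres of the form $7+\frac2{2k+1}$, see \cite{MS}.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:steps}}

By Propositions~\ref{prop:classes} and~\ref{prop:integer},
$c(\frac{49}8)=\frac74$. Proposition~\ref{prop:affine} and monotonicity thus give
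the theorem on $\left[\sigma^2,\frac{49}8\right]$.

Next we compute the constraints of the classes $E_k$ and $E_k'$. Put $J_1:=[6,8]$
and $J_k:=\left[6,6+\frac1{k-1}\right]$ for $k\ge2$. For $a=6+y\in J_k$, the first
$6+k$ weights of $a$ are
\[
\bigl(1\x6,\ y\x{(k-1)},\ \min\{y,\,1-(k-1)y\}\bigr).
\]
It follows that on $J_k$ the function $\mu_{E_k}$ is the minimum of the two affine
functions in the row $x=6+\frac1k$ of the first table. Equating these functions
with $\sqrt{a/2}$ gives quadratic equations whose only solutions in $[6,8]$ are
$u_x$ and $v_x$. So within $J_k$ the class $E_k$ is obstructive precisely on
$\left]u_x,v_x\right[$. In the same way, on $J_4$, $J_6$ and $J_7$ respectively,
\[
\mu_{E_4'}=\frac{\min\{16a-1,\,99\}}{56},\quad
\mu_{E_6'}=\frac{\min\{48a-1,\,295\}}{168},\quad
\mu_{E_7'}=\frac{\min\{112a-1,\,687\}}{392}.
\]
At its corner $6+\frac1k$, each of these three functions agrees with $\mu_{E_3}$,
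$\mu_{E_6}$, $\mu_{E_7}$ respectively. It is steeper than that function to the left
of the corner, and constant to the right. Hence
\begin{equation}\label{eq:hidden}
\mu_{E_4'}\le\mu_{E_3}\ \text{ on }J_4\subset J_3,\qquad
\mu_{E_6'}\le\mu_{E_6}\ \text{ on }J_6,\qquad
\mu_{E_7'}\le\mu_{E_7}\ \text{ on }J_7 .
\end{equation}

Let $f$ be the function that the theorem claims to be $c$, and let $a>\frac{49}8$
be rational. Lemma~\ref{lem:exceptional} and Proposition~\ref{prop:classes} give
$c(a)\ge f(a)$.

Conversely, let $E$ be an ordered class that is obstructive at $a$, and let $I$ be
the maximal interval containing $a$ on which it is obstructive. By
Proposition~\ref{prop:integer} and Lemma~\ref{lem:eight},
$I\subset\left]\frac{49}8,8\right[$. By Lemma~\ref{lem:centre}, $I$ contains a centre
of $E$. This centre is $6+\frac1k$ with $k\le7$ by Proposition~\ref{prop:centres},
and $E$ is $E_k$ or $E_k'$ by Proposition~\ref{prop:integer}. For $k\ge2$ the number
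$6+\frac1{k-1}$ has smaller length than the centre, so it does not lie in $I$.
Hence $I\subset J_k$ for every $k$, and the computation above together with
\eqref{eq:hidden} gives $\mu_E(a)\le f(a)$. By Proposition~\ref{prop:classes},
$c(a)\le f(a)$.

Both $c$ and $f$ are continuous, so they agree for all $a\ge\frac{49}8$. This proves
Theorem~\ref{thm:steps}, and with it Theorem~\ref{thm:main}.\qed

\end{document}
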